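\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lcm}{\operatorname{lcm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Periods, Borders and Ribbon Schur Functions]
{Periods, Borders and Equality of Ribbon Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Thomas and van Willigenburg proved that two ribbon Schur functions
coincide exactly when the compositions indexing them can be factored so that
corresponding factors are equal or are reversals of each other. We give a
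short, self-contained proof of this theorem, including the size of the
equivalence classes. The main step is to find one common right factor. We
obtain it from two counting identities, by taking the largest modulus with a
certain periodicity property.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A ribbon is a connected skew shape with no $2\times2$ block of boxes. Its row
lengths form a composition $\beta$, and its skew Schur function is the
\emph{ribbon Schur function} $r_\beta$, which goes back to MacMahon \cite{MM}.
Expanding in Schur functions turns every coincidence $r_\beta=r_\gamma$ into a
family of identities among Littlewood-Richardson coefficients. Billera, Thomas
and van Willigenburg \cite[Theorem 4.1]{BTvW} found all such coincidences.
They introduced a product $\circ$ on compositions and showed that
$r_\beta=r_\gamma$ precisely when $\gamma$ arises by reversing some factors in
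a factorization of $\beta$.

Their theorem has been used to count ribbon Schur functions \cite{Rubey} and to
classify weighted paths by their extended chromatic symmetric functions
\cite{AWvW}. The sufficiency of the condition has been extended to wider
classes of shapes \cite{RSvW,MvW}. Necessity is the hard part. Jin and Li
\cite{JL} obtain an analogue for shapes with a single $2\times m$ block, but
for ribbons we know of no proof other than the original one
\cite[\S\S4--5]{BTvW}. That proof first transfers factorizations between
equivalent compositions. It then builds a tower of sets of positions and runs a
simultaneous induction on three families of statements, using an involution on
orderings of components and a lemma on finite abelian groups.

The proof given here needs none of this machinery. We view a composition as a
binary word and seek a modulus $q>1$ such that, away from the multiples of $q$,
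the two words agree and have period $q$. A first candidate comes from
coarsenings with two or three components. All longer coarsenings enter through
one identity, Lemma \ref{peel}: a position at which the words differ makes a
prefix of one equivalent, in a weak sense, to a suffix of the other. This lets
us enlarge any candidate that fails, so the largest candidate works.

Several ingredients come from \cite{BTvW}: the translation to coarsenings, the
description of factorizations by periodicity, and the use of two- and
three-component coarsenings to show that the antisymmetric part of a word is
periodic. Counting the places where one component can be inserted among the
others also appears there, for compositions already known to factor. Our proof
of sufficiency is the substitution argument of Reiner, Shaw and van Willigenburg
\cite[\S7]{RSvW}. What we add is the weak equivalence $\sim_q$, Lemma
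\ref{peel}, and the extremal argument built on them. No result of these papers
is assumed.

Section \ref{coarsen} restates equality of ribbon Schur functions in terms of
coarsenings, and Section \ref{factor} proves unique factorization. Section
\ref{main} states the theorem and deduces it from two propositions, which are
proved in Section \ref{technical}. We first fix notation.

\subsection{Compositions and words.}
We write $\beta\vDash n$ if $\beta$ is a sequence of positive integers, its
\emph{components}, with sum $|\beta|=n$. The number of components is
$l(\beta)$. Sorting them gives the partition $\lambda(\beta)$, and reversing
them gives $\beta^*$. We call $\beta$ \emph{symmetric} if $\beta=\beta^*$. Let
$S(\beta)\subseteq[n-1]=\{1,\dots,n-1\}$ be the set of proper partial sums of
$\beta$. A composition $\alpha\vDash n$ is a \emph{coarsening} of $\beta$,
written $\alpha\ge\beta$, if $S(\alpha)\subseteq S(\beta)$.

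We identify $\beta$ with its \emph{word}, the function on $[n-1]$ given by
$$\beta(x)=1\ \text{ if } x\in S(\beta),\qquad \beta(x)=0\ \text{ otherwise}.$$
Thus $\beta^*(x)=\beta(n-x)$. For $0\le i<j\le n$, let $\beta[i,j]$ be the
composition of $j-i$ with word $x\mapsto\beta(i+x)$.

The phrase \emph{off $q$} means ``at all arguments not divisible by $q$.'' For
$q\mid p$, a function is \emph{$p$-periodic off $q$} if it takes equal values
at any two arguments that are congruent modulo $p$ and not divisible by $q$.

\subsection{Symmetric and quasisymmetric functions.}
We use the standard bases $m_\lambda$ and $h_\lambda$ of the symmetric
functions, and the monomial and fundamental bases $M_\alpha$ and $F_\alpha$ of
the quasisymmetric functions \cite[Chapter 7]{ECII}. They satisfy
$m_\lambda=\sum_{\lambda(\alpha)=\lambda}M_\alpha$ and
$F_\alpha=\sum_{\beta\le\alpha}M_\beta$. Reading tableaux along the ribbon
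gives $r_\beta=\sum x_{i_1}\cdots x_{i_n}$, summed over the sequences in which
$i_j>i_{j+1}$ exactly when $j\in S(\beta)$. Hence
$h_{\lambda(\beta)}=\sum_{\alpha\ge\beta}r_\alpha$, and inclusion-exclusion
yields
\begin{equation}\label{inversion}
r_\beta=\sum_{\alpha\ge\beta}(-1)^{l(\beta)-l(\alpha)}h_{\lambda(\alpha)},
\qquad
M_\alpha=\sum_{\beta\le\alpha}(-1)^{l(\beta)-l(\alpha)}F_\beta .
\end{equation}

\section{Ribbon Schur Functions and Coarsenings}\label{coarsen}

Let $\M(\beta)$ be the multiset of the partitions $\lambda(\alpha)$ with
$\alpha\ge\beta$. For compositions $\beta$ and
$\alpha=\alpha_1\dots\alpha_k$ of the same size, put
\begin{equation}\label{Ndef}
N_\beta(\alpha)=\sum_{\sigma\in S_k}\ \prod_{j=1}^{k-1}
\beta(\alpha_{\sigma(1)}+\dots+\alpha_{\sigma(j)}).
\end{equation}
This counts the orderings of the components of $\alpha$, regarded as
distinguishable, that are coarsenings of $\beta$.

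\begin{proposition}\label{equivs}
For $\beta,\gamma\vDash n$ the following are equivalent:
\begin{enumerate}
\item $r_\beta=r_\gamma$;
\item $F_\beta$ and $F_\gamma$ have the same coefficient in every symmetric
function;
\item $\M(\beta)=\M(\gamma)$;
\item $N_\beta(\alpha)=N_\gamma(\alpha)$ for all $\alpha\vDash n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{inversion}, the coefficient of $h_\lambda$ in $r_\beta$ and the
coefficient of $F_\beta$ in $m_\lambda$ both equal
$(-1)^{l(\beta)-l(\lambda)}\mult_{\M(\beta)}(\lambda)$. These numbers determine
$\M(\beta)$. They are also determined by it, since $l(\beta)$ is the greatest
length occurring in $\M(\beta)$. So (1), (2) and (3) are equivalent. Finally,
$N_\beta(\alpha)$ is $\mult_{\M(\beta)}(\lambda(\alpha))$ times a positive
integer that depends only on $\alpha$.
\end{proof}

When these conditions hold we call $\beta$ and $\gamma$ \emph{equivalent} and
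write $\beta\sim\gamma$. Reversing every coarsening shows that
$\beta\sim\beta^*$. We will also need a weaker relation, which ignores the
positions divisible by a given modulus.

\begin{definition}\label{weak}
Let $q\mid n$. A composition $\alpha\vDash n$ is \emph{$q$-primitive} if no sum
of some, but not all, of its components is divisible by $q$. For
$\beta,\gamma\vDash n$, write $\beta\sim_q\gamma$ if
$N_\beta(\alpha)=N_\gamma(\alpha)$ for all $q$-primitive $\alpha\vDash n$.
\end{definition}

If $\alpha$ is $q$-primitive, then $N_\beta(\alpha)$ depends only on the values
of $\beta$ off $q$. Also, $\beta\sim\gamma$ implies $\beta\sim_q\gamma$ for
every $q\mid n$.

\section{Factorizations of Compositions}\label{factor}

\subsection{The product and periodicity.}
Let $|\epsilon|=q$. The product $\delta\circ\epsilon$ of \cite{BTvW} consists
of $|\delta|$ copies of $\epsilon$ in a row, where the two components meeting
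at the $j$-th junction are added together unless $j\in S(\delta)$. It has size
$q|\delta|$ and word
\begin{equation}\label{circ}
(\delta\circ\epsilon)(x)=
\begin{cases}
\epsilon(x\bmod q)&\text{if }q\nmid x,\\
\delta(x/q)&\text{if }q\mid x.
\end{cases}
\end{equation}

\begin{example}
The words of $21$ and $13$ are $01$ and $100$. So $21\circ13$ has word
$100\,\mathbf{0}\,100\,\mathbf{1}\,100$, and $21\circ13=14313$.
\end{example}

From \eqref{circ} we read off that $\circ$ is associative with identity $1$,
that $(\delta\circ\epsilon)^*=\delta^*\circ\epsilon^*$, and that the factors in
a product are determined by the product and their sizes. Moreover,
$\beta\vDash n$ has a right factor of size $q$ if and only if $q\mid n$ and
$\beta$ is $q$-periodic off $q$. That factor is then $\beta[0,q]$.

\subsection{Uniqueness of irreducible factorizations.}
Call a composition of size $n>1$ \emph{constant} if its word is constant. Thus
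$n$ is constant with value $0$, and $11\dots1$ is constant with value $1$. A
factorization $\delta\circ\epsilon$ is \emph{trivial} if one factor is $1$, or
if both are constant with the same value. A constant composition has only
trivial factorizations. As in \cite{BTvW}, a factorization
$\beta=\beta_1\circ\dots\circ\beta_k$ is \emph{irreducible} if every $\beta_i$
has only trivial factorizations and no $\beta_i\circ\beta_{i+1}$ is trivial.

Any factorization of a composition $\beta\ne1$ can be made irreducible in two
stages. First split the factors until each has only trivial factorizations.
Then delete the factors $1$ and merge adjacent constant factors of the same
value.

\begin{lemma}\label{twofactors}
Let $\epsilon$ and $\eta$ be right factors of $\beta$, of sizes $p,q>1$, each
having only trivial factorizations. Then $\epsilon=\eta$, or both are constant
with the same value.
\end{lemma}

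\begin{proof}
Let $d=\gcd(p,q)$. Suppose $d=1$. For any $i\in[p-1]$ and $j\in[q-1]$ there is
an $x\in[pq-1]$ with $x\equiv i\pmod p$ and $x\equiv j\pmod q$. Then
$\epsilon(i)=\beta(x)=\eta(j)$, so both are constant with the same value.

Suppose $d>1$. The word $\beta$ off $d$, extended with period $|\beta|$, has
periods $p$ and $q$, and hence period $d$. So $\beta[0,d]$ is a right factor of
both $\epsilon$ and $\eta$, and each of them either equals $\beta[0,d]$ or is
constant. If one is constant, then so is $\beta[0,d]$, and both are constant
with value $\beta(1)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{BTvW}}]\label{unique}
Every composition has exactly one irreducible factorization.
\end{theorem}

\begin{proof}
The composition $1$ is its own irreducible factorization, so let $\beta\ne1$.
Existence was noted above. Let two irreducible factorizations of $\beta$ end in
factors $\epsilon$ and $\eta$, of sizes $p\le q$. If $p=q$, we cancel
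$\epsilon=\eta$ and use induction on $|\beta|$.

If $p<q$, then by Lemma \ref{twofactors} both factors are constant with the
same value $c$. So $\beta=c$ off $p$ and off $q$, that is, off $t=\lcm(p,q)$.
Writing $\beta=\delta\circ\epsilon$, we see that $\delta$ has a constant right
factor of value $c$ and size $t/p>1$. By Lemma \ref{twofactors} applied to
$\delta$, the factor preceding $\epsilon$ is constant with value $c$. This
contradicts irreducibility.
\end{proof}

\section{Equivalence and Reversal of Factors}\label{main}

We can now state the theorem.

\begin{theorem}[{\cite[Theorem 4.1]{BTvW}}]\label{mainthm}
Compositions $\beta$ and $\gamma$ are equivalent if and only if there are
factorizations
$$\beta=\beta_1\circ\dots\circ\beta_k,\qquad
\gamma=\gamma_1\circ\dots\circ\gamma_k$$
with $\gamma_i\in\{\beta_i,\beta_i^*\}$ for every $i$. If the irreducible
factorization of $\beta$ has $r$ nonsymmetric factors, then exactly $2^r$
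compositions are equivalent to $\beta$.
\end{theorem}

\subsection{Cancelling a right factor.}
Both directions of the theorem use the following lemma.

\begin{lemma}\label{cancel}
We have $\delta\sim\delta'$ if and only if
$\delta\circ\epsilon\sim\delta'\circ\epsilon$.
\end{lemma}

\begin{proof}
Let $q=|\epsilon|$. By \eqref{circ},
$N_\delta(\alpha)=N_{\delta\circ\epsilon}(q\alpha)$, where $q\alpha$ is
$\alpha$ with every component multiplied by $q$. This proves the ``if'' part.

For the converse, encode $\M(\beta)$ by the polynomial
$R_\beta=\sum_{\alpha\ge\beta}\prod_i t_{\alpha_i}$ in commuting variables
$t_1,t_2,\dots$. To choose a subset of $S(\delta\circ\epsilon)$, first choose
its multiples of $q$, which amounts to choosing $\alpha\ge\delta$. Then choose
its other elements, independently in each of the resulting intervals. Hence
$$R_{\delta\circ\epsilon}=\sum_{\alpha\ge\delta}\ \prod_i
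R_{(\alpha_i)\circ\epsilon},$$
where $(\alpha_i)$ is a composition with one component. The right side depends
only on $\epsilon$ and $\M(\delta)$.
\end{proof}

\subsection{Finding a common right factor.}
Fix equivalent compositions $\beta,\gamma\vDash n$. For $0<\ell\le n$ we
compare the prefix $\beta[0,\ell]$ with the suffix $\gamma[n-\ell,n]$ through
their difference
$$v_\ell(x)=\beta(x)-\gamma(n-\ell+x),\qquad x\in[\ell-1].$$

\begin{definition}\label{admissible}
Let $q\mid n$. A multiple $\ell$ of $q$ with $0<\ell\le n$ is a
\emph{$q$-border} if $\beta[0,\ell]\sim_q\gamma[n-\ell,n]$. We call $q$
\emph{admissible} if
\begin{enumerate}
\item[(A)] $\beta$ and $\gamma$ agree off $q$, and
\item[(B)] $v_\ell$ is $q$-periodic off $q$ for every $q$-border $\ell$.
\end{enumerate}
\end{definition}

The next two propositions are proved in Section \ref{technical}.

\begin{proposition}\label{start}
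Suppose $\gamma\notin\{\beta,\beta^*\}$. After replacing $\gamma$ by $\gamma^*$
if necessary, there is an admissible $q>1$.
\end{proposition}

\begin{proposition}\label{climb}
Let $q$ be admissible, and let $p$ be the least positive integer such that
$q\mid p\mid n$ and $\beta$ is $p$-periodic off $q$. Then $p$ is admissible.
\end{proposition}

Note that $p$ exists, since $n$ itself has the required properties.

\begin{example}
Let $\epsilon=113412$, with word $11001000110$, and take
$\beta=12\circ\epsilon$ and $\gamma=21\circ\epsilon$. The function
$\beta-\gamma^*$ repeats the pattern $1,0,-1,0$, and the proof of Proposition
\ref{start} produces $q=4$. Since $\beta(2)\ne\beta(6)$, there is no right
factor of size $4$. Proposition \ref{climb} replaces $4$ by $12=|\epsilon|$.
\end{example}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that the stated factorizations exist. Replacing $\gamma$ by the
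equivalent composition $\gamma^*$ reverses every $\gamma_i$, so we may assume
$\gamma_k=\beta_k$. Then $\beta\sim\gamma$ by Lemma \ref{cancel} and induction
on $k$.

Conversely, let $\beta\sim\gamma$. We use induction on the size $n$. If
$\gamma\in\{\beta,\beta^*\}$, take $k=1$. Otherwise, since the conclusion is
unaffected by reversing $\gamma$, Proposition \ref{start} lets us assume that
the \emph{largest} admissible $q$ exceeds $1$. For this $q$, the integer $p$ of
Proposition \ref{climb} must equal $q$. So $\beta$ is $q$-periodic off $q$, and
$\gamma$ agrees with $\beta$ off $q$ by (A). That is,
$$\beta=\delta\circ\epsilon,\qquad\gamma=\delta'\circ\epsilon,\qquad
|\epsilon|=q>1 .$$
By Lemma \ref{cancel} we have $\delta\sim\delta'$, and the induction hypothesis
applies to this pair.

It remains to count. Any factorization of $\beta$ leads to the unique
irreducible one by splitting factors, deleting factors $1$, and merging
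constant factors. Reversing a factor reverses each of the pieces into which it
is split, while $1$ and the constant compositions are symmetric. So the
compositions equivalent to $\beta$ are exactly those obtained by reversing a
subset of the $r$ nonsymmetric irreducible factors. Different subsets give
different compositions, because factors are determined by the product and their
sizes.
\end{proof}

\section{Proofs of the Two Propositions}\label{technical}

\subsection{Two counting lemmas.}
The first lemma records what coarsenings with two or three components say.

\begin{lemma}\label{short}
Let $\beta\sim_q\gamma$ be compositions of $n$, and put $u=\beta-\gamma^*$ and
$v=\beta-\gamma$. Let $a,b,c\in[n-1]$, none of them divisible by $q$. Then:
\begin{enumerate}
\item $u(n-a)=-u(a)$, $\ v(n-a)=-v(a)$ and $u(a)v(a)=0$;
\item if $n\mid a+b+c$, then
$\bigl(u(a)+u(b)+u(c)\bigr)\bigl(v(a)+v(b)+v(c)\bigr)=0$.
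\end{enumerate}
\end{lemma}

\begin{proof}
The composition $(a,n-a)$ is $q$-primitive, and
$N_\beta(a,n-a)=\beta(a)+\beta^*(a)$. As all values are $0$ or $1$, the
multisets $\{\beta(a),\beta^*(a)\}$ and $\{\gamma(a),\gamma^*(a)\}$ are equal.
This gives (1). It also gives $\beta+\beta^*=\gamma+\gamma^*$ and
$\beta\beta^*=\gamma\gamma^*$ pointwise off $q$.

In (2), the sum $a+b+c$ is $n$ or $2n$. By (1) we may pass to $n-a$, $n-b$,
$n-c$, so assume that it is $n$. Then $(a,b,c)$ is $q$-primitive. Write
$\langle f\rangle=f(a)+f(b)+f(c)$. An ordering that begins with $x$ and ends
with $y$ contributes $\beta(x)\beta^*(y)$ to \eqref{Ndef}, so
$$N_\beta(a,b,c)=\langle\beta\rangle\langle\beta^*\rangle
-\langle\beta\beta^*\rangle .$$
Therefore the pairs $\langle\beta\rangle,\langle\beta^*\rangle$ and
$\langle\gamma\rangle,\langle\gamma^*\rangle$ have the same product as well as
the same sum. So $\langle\beta\rangle$ equals $\langle\gamma^*\rangle$ or
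$\langle\gamma\rangle$, which is (2).
\end{proof}

The second lemma turns a position of disagreement into a border.

\begin{lemma}\label{peel}
Let $q\mid p\mid n$, and let $\beta\sim_p\gamma$ be compositions of $n$ that
agree off $q$. If $\beta(y)\ne\gamma(y)$ and $p\nmid y$, then $q\mid y$ and
$\beta[0,y]\sim_q\gamma[n-y,n]$.
\end{lemma}

\begin{proof}
Clearly $q\mid y$. Let $\alpha\vDash y$ be $q$-primitive, and form
$\alpha'\vDash n$ by adjoining a new component $n-y$. A nonempty sum of
components of $\alpha$ either equals $y$ or is not divisible by $q$, so it is
never divisible by $p$. Passing to complements handles the sums that involve
the new component. Thus $\alpha'$ is $p$-primitive, and
$N_\beta(\alpha')=N_\gamma(\alpha')$.

If an ordering of $\alpha'$ has the new component neither first nor last, then
none of its proper partial sums is divisible by $q$, so it contributes equally
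to both sides. The other orderings contribute
$$\beta(y)\,N_{\beta[0,y]}(\alpha)+\beta(n-y)\,N_{\beta[n-y,n]}(\alpha)$$
to $N_\beta(\alpha')$, and similarly for $\gamma$. The two counts displayed
involve only values off $q$, so they are the same for $\beta$ and $\gamma$.
With $v=\beta-\gamma$, subtraction gives
$$v(y)\,N_{\beta[0,y]}(\alpha)+v(n-y)\,N_{\gamma[n-y,n]}(\alpha)=0 .$$
By Lemma \ref{short}(1), $v(n-y)=-v(y)\ne0$, and the result follows.
\end{proof}

\subsection{Proof of Proposition \ref{start}.}
The functions $u=\beta-\gamma^*$ and $v=\beta-\gamma$ are both nonzero. By
Lemma \ref{short}, with modulus $n$, they have disjoint supports, and
\begin{equation}\label{triangle}
\bigl(u(a)+u(b)-u(a+b)\bigr)\bigl(v(a)+v(b)-v(a+b)\bigr)=0
\end{equation}
whenever $a,b>0$ and $a+b<n$. Reversing $\gamma$ exchanges $u$ and $v$. So we
may assume that $u$ is nonzero somewhere to the left of the least $m$ with
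$v(m)\ne0$.

Let $w$ be the function on $\Z$ of period $m$ that agrees with $u$ on $[m]$.
Then $w\ne0$ and $w(0)=u(m)=0$. Taking $a+b=m$ in \eqref{triangle} shows that
$w$ is odd. Let $q$ be the least period of $w$, so that $q\mid m$ and $q>1$. We
show that $q$ is admissible.

\smallskip
\emph{Condition} (A). We claim that
\begin{equation}\label{claim}
u=w\quad\text{and}\quad v=0\quad\text{off }q .
\end{equation}
Suppose not, and let $x$ be the least position, not divisible by $q$, at which
this fails. Then $x>m$. If $v(x)=0$, then \eqref{triangle} for the pair
$(m,x-m)$ gives $u(x)=u(x-m)=w(x)$, and there is no failure. So $v(x)\ne0$ and
$u(x)=0$.

For $0<a<q$ with $a\not\equiv x\pmod q$, equation \eqref{triangle} for the pair
$(a,x-a)$ now gives $w(a)+w(x-a)=0$, that is, $w(a)-w(a-x)=0$. The differences
$w(a)-w(a-x)$ sum to zero over all residues $a$ modulo $q$. The two that remain,
for $a\equiv0$ and $a\equiv x$, both equal $w(x)$, so they vanish too. Hence $x$
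is a period of $w$, contradicting $q\nmid x$.

This proves \eqref{claim}, which contains (A). Since $v(n-m)=-v(m)\ne0$, it
also gives $q\mid n-m$, and so $q\mid n$.

\smallskip
\emph{Condition} (B). Let $\ell$ be a $q$-border. We apply Lemma \ref{short} to
the pair $\beta[0,\ell]$, $\gamma[n-\ell,n]$. Its two difference functions are
the restriction of $u$, which equals $w$ off $q$, and $v_\ell$. Fix a nonzero
residue $b$ modulo $q$. If $w(b)\ne0$, then $v_\ell$ vanishes on the class of
$b$ by Lemma \ref{short}(1).

Suppose $w(b)=0$. Since $w$ is odd and $b$ is not a period, there are residues
$a,c$ with $a+b+c\equiv0\pmod q$ and $w(a)+w(c)\ne0$. By symmetry assume
$w(a)\ne0$. Then $a\not\equiv0$. Also $c\not\equiv0$, since otherwise
$w(a)=-w(b)=0$. Represent $c$ by an element of $[q-1]$. Given any
$b'\in[\ell-1]$ in the class of $b$, choose $a'\in[\ell-1]$ with
$\ell\mid a'+b'+c$. Then $a'\equiv a\pmod q$, so $v_\ell(a')=0$ and
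$w(a')+w(b')+w(c)\ne0$. Lemma \ref{short}(2) gives $v_\ell(b')=-v_\ell(c)$,
which does not depend on $b'$. \qed

\subsection{Proof of Proposition \ref{climb}.}
Let $f$ be the function of period $p$ on $\Z\setminus q\Z$ that agrees with
$\beta$ off $q$. By (A) it also agrees with $\gamma$ off $q$. If a multiple $y$
of $q$ is a period of $f$, then so is $\gcd(p,y)$, and the minimality of $p$
gives $p\mid y$.

We show that $v_\ell=0$ off $p$ for every $p$-border $\ell$. This gives (B) for
$p$. It also gives (A), because $n$ is a $p$-border and $v_n=\beta-\gamma$.

Suppose that $v_\ell(y)\ne0$ with $p\nmid y$, and put $z=\ell-y$. By Lemma
\ref{short}(1) we have $v_\ell(z)=-v_\ell(y)$, so $v_\ell(z)\ne0$ and $z\ne y$.
Since $p\mid n-\ell$, the compositions $\beta[0,\ell]$ and $\gamma[n-\ell,n]$
agree off $q$. Lemma \ref{peel}, applied to them at $y$ and at $z$, shows that
$y$ and $z$ are both $q$-borders.

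As $p$ divides both $n$ and $y+z$, for $q\nmid x$ we have
$$f(x)-f(x+y)=
\begin{cases}
v_z(x)&\text{if }0<x<z,\\
-v_y(x-z)&\text{if }z<x<\ell .
\end{cases}$$
Fix a nonzero residue class modulo $q$. By (B) for $q$, the left side takes a
single value $c$ at the $z/q$ points of this class in $(0,z)$, and a single
value $c'$ at its $y/q$ points in $(z,\ell)$. The sum of all these values is
zero, because $f$ has period $\ell$ and $q\mid y$. Thus
$$cz+c'y=0 .$$
Since $c,c'\in\{0,1,-1\}$ and $y\ne z$, we get $c=c'=0$. The class was
arbitrary, so $y$ is a period of $f$. Hence $p\mid y$, a contradiction. \qed

\begin{remark}
Some of these steps have familiar relatives. The term \emph{border} is borrowed
from combinatorics on words, and the last proof is modelled on the fact that
commuting words are powers of a common word \cite[Chapter 1]{Lot}. The
least-failure argument for \eqref{claim} is in the style of de Bruijn's
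analysis of number systems \cite{dB}. Lemma \ref{short}(2) resembles the
condition that two tournaments have the same $3$-cycles up to reversal, studied
in \cite{BILT}.
\end{remark}

\end{document}
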